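\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{exmple}{Example}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{\bf Splitting curves on a rational ruled surface,
Mordell--Weil groups and a norm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta$ be a section and $T$ an irreducible multisection of odd degree
on a Hirzebruch surface, both disjoint from the negative section. A theorem
of Tokunaga compares two conditions: that $T$ splits in the double cover
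attached to $\Delta$, and that $\Delta$ lifts to a $2$-divisible element of
the Mordell--Weil group attached to $T$. In this article, we give a short
proof of their equivalence. One lemma, applied to each of the two covers,
turns both conditions into the same norm equation. The proof needs no
assumption on the singularities of $T$, and it gives a reciprocity law for
any two irreducible curves in the affine plane.
\end{abstract}

\section*{Introduction}

Let $Y$ be a smooth complex surface. By a double cover of $Y$ we mean a
finite surjective morphism $\pi : X \to Y$ of degree $2$ with $X$ a normal
surface. We write $\sigma$ for its covering transformation.

\begin{defin}
An irreducible curve $D \subset Y$ is a \emph{splitting curve} with respect
to $\pi$ if $\pi^*D = D^+ + D^-$ for two distinct prime divisors $D^+$ and
$D^- = \sigma D^+$. We also say that $D$ \emph{splits} in $X$.
\end{defin}

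In number theory, quadratic reciprocity compares the splitting of one prime
in the quadratic field attached to another with the splitting in the opposite
direction. Tokunaga \cite{tok09} (see also \cite{tok12}) found a law of this
kind for double covers. We recall its setting.

Let $d$ be a positive even integer, and let $\Sigma_d \to \PP^1$ be the
Hirzebruch surface with fiber $F$ and negative section $\Delta_0$,
$\Delta_0^2 = -d$. We fix
\begin{enumerate}
\item[(i)] an irreducible curve $T \sim (2g+1)(\Delta_0 + dF)$, $g \ge 1$,
and
\item[(ii)] a section $\Delta \sim \Delta_0 + dF$ whose local intersection
numbers with $T$ are all even.
\end{enumerate}
Let $q : W \to \Sigma_d$ be the double cover branched along
$\Delta_0 + \Delta$, and let $S$ be the canonical resolution of the double
cover branched along $\Delta_0 + T$. The ruling induces a fibration
$S \to \PP^1$ of genus $g$. It has a section $O$ over $\Delta_0$ and, by
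(ii), two sections $s^+, s^-$ over $\Delta$. The Mordell--Weil group
$\MW(\mathcal J_S)$ consists of the $\CC(\PP^1)$-rational points of the
Jacobian of the generic fiber. We regard $s^+$ as the class of $s^+ - O$ in
this group.

\begin{thm}[Tokunaga]\label{thm:main}
The curve $T$ splits in $W$ if and only if $s^+ \in 2\MW(\mathcal J_S)$.
\end{thm}

This is \cite[Theorem 0.1]{tok09}. There it is also assumed that $T$ has only
nodes (simple singularities if $g = 1$) and that $\Delta$ avoids them. We
shall not need these assumptions. Two approaches to the theorem are available
in the literature.

\begin{enumerate}
\item[(I)] The proof in \cite{tok09} takes place on $S$. To deduce splitting
from divisibility, it uses the torsion-freeness of $\Pic(S)$, Shioda's
description of $\MW(\mathcal J_S)$, a bidouble cover, and a study of the
reducible fibers, with $g = 1$ and $g \ge 2$ treated separately. The converse
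comes from a normal form for the equation of $T$.

\item[(II)] On the generic fiber $y^2 = f(x)$, the theorem becomes a special
case of the injectivity of the $2$-descent map (Schaefer \cite{schaefer}; see
also Stoll \cite[\S 5]{stoll}). The shortest earlier argument we know for this
case is the one underlying Zarhin's halving formulas
\cite[\S\S 2, 3]{zarhin}. A half of a point $(a,b)$ is represented by a
reduced divisor, and a computation in a Riemann--Roch space gives an identity
$f = v^2 + (x-a)u^2$ with polynomials $u, v$ of degree at most $g$. For the
converse, one recovers this identity from a factorization of $f(a - z^2)$ and
determines the divisor of $y - v$, as in \cite{tok09}.
\end{enumerate}

Our observation is that one should allow arbitrary \emph{rational} functions
in such an identity. It then becomes a norm equation, which is symmetric in
the two curves, and the two conditions in Theorem~\ref{thm:main} become two
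instances of a single criterion for being a norm (Lemma~\ref{lem:norm}).
Reduced divisors, Riemann--Roch spaces, degree bounds and normal forms all
disappear, and no separate argument is needed for the converse.

Since the two curves now play the same role, the same proof gives the
following law. Here $\Cl$ denotes the group of Weil divisors modulo linear
equivalence.

\begin{thm}\label{thm:sym}
Let $D_1, D_2$ be distinct irreducible curves in $\A^2$, and let $X_i$ be the
double cover of $\A^2$ branched along $D_i$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $D_2$ splits in $X_1$, and $D_2^+$ is $2$-divisible in
$\Cl(X_1)$.
\item[\rm(ii)] $D_1$ splits in $X_2$, and $D_1^+$ is $2$-divisible in
$\Cl(X_2)$.
\end{enumerate}
\end{thm}

In particular, the section $\Delta$ may be replaced by a second multisection.
This is a further case of the reciprocity asked for in
\cite[Problem 0.1]{tok09}.

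\begin{cor}\label{cor:multi}
Let $T_i \sim (2g_i+1)(\Delta_0 + dF)$, $g_i \ge 0$ $(i = 1,2)$, be distinct
irreducible curves on $\Sigma_d$. Let $S_i'$ be the double cover branched
along $\Delta_0 + T_i$, and $S_i$ its canonical resolution. Then $T_2$ splits
in $S_1'$ with $T_2^+ - (2g_2+1)O \in 2\MW(\mathcal J_{S_1})$ if and only if
the same holds with the indices $1$ and $2$ exchanged.
\end{cor}

The ingredients are classical. Lemma~\ref{lem:norm} is the geometric form of
the easy step in the principal genus theorem for quadratic fields, in which
Hilbert's Theorem~90 for ideals relates square classes to norms (see
\cite{lemmermeyer} for the history of that theorem). The symmetry we use is
that of the Hilbert symbol. Over polynomial rings in one variable, Dallaporta
\cite{dallaporta} identifies the genus map with the $2$-descent map. Duke
\cite{duke}, whose work is the closest in spirit to Theorem~\ref{thm:sym},
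uses genus theory to relate quadratic reciprocity for polynomials over a
number field to Mordell--Weil groups. Norm equations also occur in Shirane's
criterion for splitting divisors \cite{shirane}. We use none of these results.
What we add is the use of the same lemma on both covers, which makes the easy
step of genus theory sufficient.

In \S 1, we collect standard facts on divisors. Theorem~\ref{thm:main} is
proved in \S 2, and Theorem~\ref{thm:sym} and its corollary in \S 3. In \S 4,
we give examples in which both sides of the law can be computed by hand.

\section{Preliminaries}

\subsection{Summary on double covers of the affine plane}

For a nonconstant squarefree polynomial $f \in \CC[t,x]$, put
\[
X_f = \{y^2 = f(t,x)\} \subset \A^3, \qquad
\pi(t,x,y) = (t,x), \qquad \sigma(t,x,y) = (t,x,-y).
\]
The surface $X_f$ is normal, being a hypersurface with isolated
singularities. It is the only double cover of $\A^2$ with branch locus
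$\{f = 0\}$, since every quadratic extension of $\CC(t,x)$ is generated by the
square root of a squarefree polynomial, and constants are squares.

Let $P$ be a prime divisor on $X_f$ and put $H = \pi(P)$. There are three
cases:
\begin{itemize}
\item $H$ is ramified: $\sigma P = P$ and $\pi^*H = 2P$. This happens exactly
when $H \subset \{f = 0\}$.
\item $H$ is inert: $\sigma P = P$ and $\pi^*H = P$.
\item $H$ splits: $\sigma P \ne P$ and $\pi^*H = P + \sigma P$.
\end{itemize}

\begin{lem}\label{lem:div}
\begin{enumerate}
\item[\rm(i)] Every divisor $D$ on $X_f$ satisfies $D - \sigma D \sim 2D$.
\item[\rm(ii)] A divisor $E$ on $X_f$ satisfies $E + \sigma E = 0$ if and only
if $E = D - \sigma D$ for some divisor $D$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In each of the three cases, $P + \sigma P$ is $\pi^*H$ or $2\pi^*H$, and
$H$ is principal on $\A^2$. By linearity, $D + \sigma D \sim 0$.

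(ii) If $\sigma E = -E$, then $\sigma$ exchanges the positive and the negative
part of $E$, so we may take for $D$ the positive part. The converse is clear.
\end{proof}

\subsection{A review on Mordell--Weil groups}

Suppose that $f$ is monic of odd degree in $x$. Let $C$ be the smooth
projective curve over $K = \CC(t)$ with affine equation $y^2 = f$, and let $J$
be its Jacobian. The curve $C$ has a single point $O$ at infinity, and $O$ is
$K$-rational. For a curve with a rational point, $J(K)$ is the group
$\Pic^0(C)$ of $K$-rational divisors of degree $0$ modulo divisors of
functions in $K(C)$; this is the defining property of the Jacobian
\cite[Theorem 1.1]{milne}. The curve $C \setminus \{O\}$ is the generic fiber
of $t : X_f \to \A^1$. We write $D_\eta$ for the restriction to it of a
divisor $D$ on $X_f$.

\begin{lem}\label{lem:mw}
The map $D \mapsto D_\eta - (\deg D_\eta)O$ induces an isomorphism
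$\Cl(X_f) \cong J(K)$.
\end{lem}

\begin{proof}
Since $\deg O = 1$, deleting $O$ identifies $\Pic^0(C)$ with
$\Cl(C \setminus \{O\})$. The curve $C \setminus \{O\}$ has the same function
field as $X_f$, and its closed points correspond to the prime divisors of
$X_f$ not contained in a fiber of $t$. Hence
$\Cl(X_f) \to \Cl(C \setminus \{O\})$ is surjective, with kernel generated by
the components of fibers. A polynomial of odd degree is not a square, so each
fiber $y^2 = f(t_0,x)$ is reduced and irreducible. Its only component is
therefore the principal divisor $\dv(t - t_0)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $f, h \in \CC[t,x]$ be irreducible polynomials defining different curves.
We say that $h$ is a \emph{norm from} $X_f$ if
\[
h = u^2 - fv^2 \qquad \text{for some } u, v \in \CC(t,x),
\]
that is, if $h = \psi \cdot \sigma\psi$ for a rational function
$\psi = u + vy$ on $X_f$. Here $v \ne 0$, since $h$ is not a square, and the
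equation can be rewritten as $f = (u/v)^2 - h(1/v)^2$. The same applies with
$f$ and $h$ exchanged, so
\begin{equation}\label{eq:sym}
h \text{ is a norm from } X_f \iff f \text{ is a norm from } X_h.
\end{equation}

\begin{lem}\label{lem:norm}
The polynomial $h$ is a norm from $X_f$ if and only if the curve
$H = \{h = 0\}$ splits in $X_f$ and $H^+$ is $2$-divisible in $\Cl(X_f)$.
\end{lem}

\begin{proof}
A nonzero element of $\CC(t,x)$ is determined by its divisor on $X_f$ up to a
constant factor, and the square root of a constant can be absorbed into
$\psi$. Hence $h$ is a norm if and only if
\begin{equation}\label{eq:div}
\pi^*H = \dv\psi + \sigma\dv\psi \qquad
\text{for some } \psi \in \CC(X_f)^\times.
\end{equation}
The curve $H$ is not ramified. If it is inert, then \eqref{eq:div} fails,
because a $\sigma$-invariant prime divisor has even coefficient on the right.
If it splits, then \eqref{eq:div} says that $E = H^+ - \dv\psi$ satisfies
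$E + \sigma E = 0$. By Lemma~\ref{lem:div}(ii), such a $\psi$ exists if and
only if $H^+ \sim D - \sigma D$ for some $D$. By Lemma~\ref{lem:div}(i), this
means $H^+ \sim 2D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first choose coordinates. Identify the complement of a fiber in $\Sigma_d$
with $\A^1 \times \PP^1$, with coordinates $(t,x)$, so that $\Delta_0$ is
$\{x = \infty\}$. As $T \cdot \Delta_0 = \Delta \cdot \Delta_0 = 0$, neither
curve meets $\Delta_0$, so the leading coefficients in $x$ of their equations
are constant. Thus, on $\A^2 = \{x \ne \infty\}$, the curve $T$ is defined by
an irreducible polynomial $f$, monic of degree $2g+1$ in $x$, and $\Delta$ is
defined by $h = x - a(t)$.

The part of $W$ over $\A^2$ is $X_h = \{z^2 = x - a(t)\}$. This is a plane
with coordinates $(t,z)$, so $\Cl(X_h) = 0$. Every component of $q^*T$ maps
onto $T$, so $T$ splits in $W$ exactly when $\{f = 0\}$ splits in $X_h$.

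The surface $S$ is birational to $X_f$ over $\Sigma_d$, so its generic fiber
is the curve $C$ of \S 1.2. By assumption (ii), the zeros of the nonzero
polynomial $f(t,a(t))$ have even order, so $f(t,a(t)) = b(t)^2$. Hence
$H = \{h = 0\}$ splits in $X_f$ into the curves
$H^\pm = \{x = a(t),\ y = \pm b(t)\}$, which correspond to the sections
$s^\pm$. We now have
\begin{align*}
s^+ \in 2\MW(\mathcal J_S)
 &\iff H^+ \in 2\Cl(X_f)
   && \text{by Lemma~\ref{lem:mw}} \\
 &\iff h \text{ is a norm from } X_f
   && \text{by Lemma~\ref{lem:norm}} \\
 &\iff f \text{ is a norm from } X_h
   && \text{by \eqref{eq:sym}} \\
 &\iff T \text{ splits in } W
   && \text{by Lemma~\ref{lem:norm}.}
\end{align*}
In the last step, Lemma~\ref{lem:norm} is applied with $f$ and $h$ exchanged.
Its divisibility condition holds automatically, since $\Cl(X_h) = 0$.
\end{proof}

\begin{rem}
The proof produces a half of $s^+$. If $f = u^2 - hv^2$, then
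$\psi = (u+y)/v$ has norm $h$, and the positive part $D$ of $H^+ - \dv\psi$
satisfies $2D \sim H^+$.
\end{rem}

\section{Proof of Theorem~\ref{thm:sym}}

Let $f_i$ be an irreducible polynomial defining $D_i$, so that
$X_i = X_{f_i}$. By Lemma~\ref{lem:norm}, condition (i) says that $f_2$ is a
norm from $X_{f_1}$, and condition (ii) says that $f_1$ is a norm from
$X_{f_2}$. These are equivalent by \eqref{eq:sym}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:multi}]
In the coordinates of \S 2, each $T_i$ is defined by an irreducible polynomial
$f_i$, monic of degree $2g_i+1$ in $x$, and the part of $S_i'$ over $\A^2$ is
$X_{f_i}$. If $T_2$ splits in $S_1'$, then $T_2^+$ is birational to $T_2$, so
it has degree $2g_2+1$ on the generic fiber. Lemma~\ref{lem:mw} therefore
sends its class in $\Cl(X_{f_1})$ to $T_2^+ - (2g_2+1)O$. The same holds with
the indices exchanged, and Theorem~\ref{thm:sym} gives the result.
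\end{proof}

\section{Examples}

\begin{exmple}\label{eg:family}
Let $a_0 = 0, a_1, \dots, a_r$ be distinct complex numbers, and let
$m_1, \dots, m_r$ be positive integers with sum $2g$. Put
\[
h = x, \qquad f = t^2 + x\prod_{i=1}^r (x - a_i)^{m_i}.
\]
The surface $X_f$ is given by $(y-t)(y+t) = x\prod_{i=1}^r (x-a_i)^{m_i}$ and
contains the lines $L_i = \{x = a_i,\ y = t\}$ $(0 \le i \le r)$. The curve
$H = \{x = 0\}$ splits in $X_f$, with $H^+ = L_0$. The complement of these
lines is $\A^1 \times (\A^1 \setminus \{0\})$, with coordinates $(x, y-t)$.
Its class group is trivial and its units are the functions $c(y-t)^k$. Hence
$\Cl(X_f)$ is generated by the $L_i$ with the single relation
\[
\dv(y - t) = L_0 + m_1L_1 + \dots + m_rL_r \sim 0.
\]
So $H^+$ is $2$-divisible exactly when all the $m_i$ are even.

On the plane $X_h$, where $x = z^2$, the polynomial $f$ becomes
$t^2 + z^2\prod_{i=1}^r (z^2 - a_i)^{m_i}$. It is reducible exactly when the
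product is a square in $\CC[z]$. This again means that all the $m_i$ are even,
in agreement with Theorem~\ref{thm:sym}.
\end{exmple}

\begin{rem}
Take $f = t^2 + x^3 - x$ in Example~\ref{eg:family}. Then $\{h = 0\}$ splits
in $X_f$, while $\{f = 0\}$ does not split in $X_h$. Splitting alone is
therefore not a symmetric relation, and the divisibility conditions in
Theorem~\ref{thm:sym} cannot be omitted.
\end{rem}

\end{document}
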